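# The oracle complexity of monotone inclusions for every modulus of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the smallest residual that $N$ first-order queries can guarantee for a monotone inclusion whose single-valued part has a given modulus of continuity. The answer is a truncated Dini integral of the modulus. One deterministic algorithm attains it for all moduli at once, without knowing the modulus or the distance to a solution. For $\nu$-Hölder operators the complexity is $\Theta(\varepsilon^{-2/(1+\nu)})$, improving the previous bound $\tilde O(\varepsilon^{-1/\nu})$. For Lipschitz operators with a stochastic oracle, we show that the complexity is $\Theta\big(LD/\varepsilon+\sigma^2\varepsilon^{-2}\log^2(LD/\varepsilon)\big)$. All lower bounds hold for randomized algorithms.

## 1. Introduction

Let $A$ be maximally monotone on $\mathbb R^d$, with resolvent $J_{\gamma A}=(I+\gamma A)^{-1}$. Let $F$ be single-valued and monotone on the closed convex set $Z=\overline{\operatorname{dom}A}$. We consider
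$$0\in T(x):=F(x)+A(x).$$
The case $A=\partial g$ is the mixed variational inequality. We are given $x_0\in Z$, and we assume that some solution $x^*$ satisfies $\|x_0-x^*\|\le D$. The goal is to make the residual $\operatorname{res}(x)=\operatorname{dist}(0,T(x))$ small. An *$N$-query algorithm* evaluates $F$ at no more than $N$ points of $Z$ and computes at most $N$ resolvents of $A$.

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. The operator $F$ *has modulus* $\omega$ if $\|F(x)-F(y)\|\le\omega(\|x-y\|)$. Every continuous $F$ has a modulus on every compact convex set.

Adaptive methods, such as the golden ratio algorithm [1] and its refinement by Soe, Tam and Vetrivel [2], aim to exploit the local regularity of $F$ without being told it. Their guarantees include convergence and an $O(1/N)$ ergodic gap for locally Lipschitz $F$. We answer the general question behind this work: what is the best possible rate for a given regularity, and can a single method attain it for every regularity?

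### Previous results

**Lipschitz operators.** The optimal residual is $\Theta(LD/N)$. See Diakonikolas [3] for this rate up to a logarithm, Yoon and Ryu [4] for equations, and Cai, Oikonomou and Zheng [5] for inclusions.

**Hölder operators**, $\omega(h)=Hh^\nu$. For the weaker gap criterion, mirror-prox needs $O(\varepsilon^{-2/(1+\nu)})$ queries [6], and it has a universal version [7]. For the residual, the best bounds I know are:

- $O(\varepsilon^{-2/\nu})$, by Dang and Lan [8];
- $\tilde O(\varepsilon^{-2/(3\nu-1)})$ for $\nu>1/3$, by Zhang [9];
- $\tilde O(\varepsilon^{-1/\nu})$ for $A=0$, by a parameter-free method of Tyurin et al. [10].

I know of no tight residual bound for any $\nu\in(0,1)$.

**Stochastic Lipschitz operators.** Chen and Luo [11] obtain $O(LD/\varepsilon+\sigma^2\varepsilon^{-2}\log^3(LD/\varepsilon))$ for unconstrained minimax problems. Recent work [12] gives bounds for constrained problems that are optimal up to logarithms. The lower bound of Foster et al. [13] has a single logarithm in the variance term.

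### New results

For real $N\ge1$, define
$$\Phi_\omega(D,N)=\inf_{0<r\le D/\sqrt N}\left\{\omega(r)+\frac1{\sqrt N}\int_r^{D/\sqrt N}\frac{\omega(h)}{h}\,dh\right\}.$$
In the theorems and proofs, $c$, $C$, $C_0$ and all implied constants are absolute.

**Theorem 1 (minimax rate).** Let $\omega$ be a modulus, $D>0$, and $N\ge1$ an integer.

1. A deterministic $N$-query algorithm achieves $\operatorname{res}\le C\,\Phi_\omega(D,N)$ on every instance with modulus $\omega$, in every dimension.
2. In all sufficiently high dimensions, for every randomized $N$-query algorithm there is such an instance on which $\operatorname{res}\ge c\,\Phi_\omega(D,N)$ with probability at least $3/4$. One can take $A$ to be the normal cone of a ball. For deterministic algorithms one can take $A=0$.

**Theorem 2 (one algorithm for all moduli).** The algorithm of Section 2 takes as input only $x_0$, a tolerance $\varepsilon>0$, and an arbitrary initial step $\gamma_0>0$. Suppose that $F$ has modulus $\omega$ on $Z\cap B(x^*,52D)$, and that $N\ge1$ satisfies $\Phi_\omega(D,N)\le\varepsilon/60$. Then the algorithm returns a point $x$ and a vector $g\in T(x)$ with $\|g\|\le\varepsilon$ after at most
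$$C_0\big(N+|\log(\varepsilon\gamma_0/D)|\big)$$
queries.

**Theorem 3 (stochastic oracle).** Let $F$ be $L$-Lipschitz. Suppose that each evaluation returns a fresh unbiased estimate with variance at most $\sigma^2$. If $LD/\varepsilon\ge C$, then the number of queries necessary and sufficient to guarantee $\mathbb E\operatorname{res}\le\varepsilon$ in every dimension is
$$\Theta\left(\frac{LD}{\varepsilon}+\frac{\sigma^2}{\varepsilon^2}\log^2\frac{LD}{\varepsilon}\right).$$

Direct calculation gives the following examples.

| $\omega(h)$ | $\Phi_\omega(D,N)$ |
|---|---|
| $Lh$ | $LD/N$ |
| $Hh^\nu$, with $N\ge\nu^{-2}$ | $\nu^{-1}HD^\nu N^{-(1+\nu)/2}$ |
| $\min\{Lh,M\}$, with $LD\ge M\sqrt N$ | $M\min\{1,\ N^{-1/2}(1+\log\frac{LD}{M\sqrt N})\}$ |
| $\log^{-\beta}(1/h)$ near $0$, with $0<\beta<1$ | of order $N^{-\beta/2}$ as $N\to\infty$ |

The optimal Hölder complexity exponent therefore stays below $2$ as $\nu\to0$, whereas the earlier exponents diverge. Even a logarithmic modulus gives a polynomial rate. In the locally Lipschitz setting of [1, 2], Theorem 2 gives residual complexity $O(LD/\varepsilon)$ with a local, unknown $L$, plus the additive logarithm.

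### Ideas used from earlier work

Our basic step is the forward-reflected-backward step [14], with an error tolerance as in universal methods [7, 15]. Averaging points of the graph of $T$ is the transportation formula [16]. Phase II is related to recursive regularization [11, 17] and to dual anchoring [18].

The lower bounds use zero-chains, random embeddings and probabilistic zero-chains [19, 20]. A hard monotone operator is also defined through its inverse in [21].

The main new ingredients are the potential (7), in which errors from different scales add in squares, and the monotone map of Lemma 5, which shows that this accumulation is unavoidable.

### Elementary facts

Since $\omega(h)/h$ is nonincreasing, we have $\omega(kh)\le k\omega(h)$ for $k\ge1$. Also, for $0<a\le b$,
$$\int_a^b\frac{\omega(h)}h\,dh\ \ge\ \Big(1-\frac ab\Big)\omega(b)\ \ge\ \omega(b)-\omega(a).\tag{1}$$
Hence $\Phi_\omega(D,1)=\omega(D)$. Rescaling $r$ and $h$ gives, for $k\ge1$,
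$$\Phi_\omega(D,N)\le k\,\Phi_\omega(D,kN),\qquad \Phi_\omega(kD,N)\le k\,\Phi_\omega(D,N).\tag{2}$$

## 2. The algorithm

Put $\delta=\varepsilon/18$. A *trial* with data $(x,y,v,\gamma,\rho)$ computes
$$x^+=J_{\gamma A}\big(y+\gamma v-\gamma F(x)\big),\qquad e=\gamma\big(F(x^+)-F(x)\big),\qquad g=v+\frac{y-x^++e}{\gamma}.$$
By the definition of the resolvent, $g\in T(x^+)$. The value $F(x)$ is always stored from earlier, so a trial costs one query. The trial is *accepted* if
$$3\|e\|\le\max\{\|x^+-x\|,\rho\}.$$
After a rejected trial we halve $\gamma$ and leave the rest of the state unchanged. Rejected trials are included in all counts. **The algorithm stops and returns $(x^+,g)$ as soon as any trial has $\|g\|\le\varepsilon$.**

**Phase I.** Start with $x=y=x_0$, $\Gamma=0$ and $\gamma=\gamma_0$. Make trials with $v=0$ and $\rho=\delta\sqrt{\gamma(\Gamma+\gamma)}$. At the $i$-th acceptance:

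1. Record $(\gamma_i,x_i,g_i)=(\gamma,x^+,g)$. Set $x\leftarrow x^+$, $y\leftarrow x^+-e$ and $\Gamma\leftarrow\Gamma+\gamma$.
2. End the phase if $\|y-x_0\|\le3\delta\Gamma$.
3. Otherwise, set $\gamma=\Gamma$ if $i=1$. If $i>1$, rescale $\gamma$ so that $\gamma/\Gamma$ keeps the value it had in the trial just made.

The output of Phase I is
$$\bar x_0=\frac1\Gamma\sum_{i\ge1}\gamma_ix_i,\qquad u_0=\frac1\Gamma\sum_{i\ge1}\gamma_ig_i,\qquad t_0=\max\Big\{\Gamma,\frac{\|\bar x_0-x_0\|}{\delta}\Big\}.$$

**Phase II.** Run the following round for $n=1,2,4,\dots$. Reset
$$(\bar x,u,t,x,\gamma)=(\bar x_0,u_0,t_0,x_0,t_0/2),\qquad\theta=\delta/\sqrt n.$$
Make trials with $y=\bar x-tu$, $v=u$ and $\rho=\theta t$ until $8n$ have been accepted. At each acceptance put $\alpha=\gamma/t$ and update, in this order,
$$\bar x\leftarrow(1-\alpha)\bar x+\alpha x^+,\quad u\leftarrow(1-\alpha)u+\alpha g,\quad x\leftarrow x^+,\quad t\leftarrow(1-\alpha)t,\quad\gamma\leftarrow\min\{\gamma,t/2\}.$$

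Phase I finds a small average of elements of $T$. Phase II concentrates that average at finer and finer scales while keeping it small, until a single element is small.

## 3. The upper bound

Assume the hypotheses of Theorem 2.

**Lemma 4.**

(a) If $9\|e\|^2\le\|x^+-x\|^2+\rho^2$, in particular if the trial is accepted, then
$$\|e\|^2-\|x^+-y\|^2\le\|y-x\|^2-\|e\|^2-\tfrac14\gamma^2\|g-v\|^2+\tfrac13\rho^2.$$

(b) Suppose that $x$ and $y+\gamma v$ lie in $B(x^*,39D)$, that $\rho\le39D$, and that $3\gamma\omega(\rho)\le\rho$. Then the trial is accepted.

*Proof.* (a) Add the two inequalities
$$3\|e\|^2\le\tfrac23\|x^+-y\|^2+\tfrac23\|y-x\|^2+\tfrac13\rho^2,$$
$$\tfrac14\gamma^2\|g-v\|^2\le\tfrac14\big(\|x^+-y\|+\|e\|\big)^2\le\tfrac13\|x^+-y\|^2+\|e\|^2.$$

(b) Since $\omega$ is a modulus, $3\gamma\omega(h)\le\max\{h,\rho\}$ for all $h$. As $x^*=J_{\gamma A}(x^*-\gamma F(x^*))$, nonexpansiveness gives
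$$\|x^+-x^*\|\le39D+\gamma\omega(39D)\le52D.$$
So the modulus applies to $x$ and $x^+$, and $3\|e\|\le3\gamma\omega(\|x^+-x\|)\le\max\{\|x^+-x\|,\rho\}$. ∎

Put $s=D/\sqrt N$. We have $\Phi_\omega(D,N)<\delta/3$. Let $r$ be the largest number in $(0,s]$ with $\omega(r)\le\delta/3$. Then
$$I:=\int_r^s\frac{\omega(h)}h\,dh\le\frac{\delta\sqrt N}3,\qquad\log\frac sr\le\sqrt N,\qquad\omega(s)\le\delta\sqrt N.\tag{3}$$
The second bound holds because $\omega>\delta/3$ on $(r,s]$. The third follows from (1).

### 3.1 The output of Phase I

Write $y_i$ and $\Gamma_i$ for the values after the $i$-th acceptance, with $y_0=x_0$. Then $y_i=y_{i-1}-\gamma_ig_i$ and $x_i-y_i=e_i$. For every $z$,
$$2\gamma_i\langle g_i,x_i-z\rangle=\|y_{i-1}-z\|^2-\|y_i-z\|^2+\|e_i\|^2-\|x_i-y_{i-1}\|^2.$$
Apply Lemma 4(a) and sum:
$$2\sum_{i=1}^k\gamma_i\langle g_i,x_i-z\rangle+\|y_k-z\|^2+\|y_k-x_k\|^2+\frac14\sum_{i=1}^k\gamma_i^2\|g_i\|^2\le\|x_0-z\|^2+\frac13\sum_{i=1}^k\rho_i^2.\tag{4}$$
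Here $\sum\rho_i^2=\delta^2\sum\gamma_i\Gamma_i\le\delta^2\Gamma_k^2$.

Take $z=x^*$, so that the inner products are nonnegative. If $\delta\gamma_1\ge D$, then $\|g_1\|^2\le16\delta^2/3$ and the algorithm stops. Assume from now on that $\delta\gamma_1<D$.

By (4), $\|y_k-x_0\|\le2D+\delta\Gamma_k$. The phase therefore ends no later than the first time $\delta\Gamma_k\ge D$. Since $\Gamma$ at most doubles at each step, $\delta\Gamma_k<2D$ throughout. Then (4) places every $x_k$ and $y_k$ in $B(x^*,3D)$. Since $u_0=(x_0-y)/\Gamma$, the output satisfies
$$\|u_0\|\le3\delta,\qquad\|\bar x_0-x^*\|\le3D,\qquad\delta t_0\le4D.\tag{5}$$

For probability weights $p_i$ on pairs $(x_i,g_i)$ in the graph of $T$, with means $(\bar x,u)$, define
$$\eta=\sum_ip_i\langle g_i,x_i-\bar x\rangle=\frac12\sum_{i,j}p_ip_j\langle g_i-g_j,x_i-x_j\rangle\ge0.$$
Let $\eta_0$ be this quantity for $p_i=\gamma_i/\Gamma$. Taking $z=\bar x_0$ in (4) gives
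$$2\Gamma\eta_0\le2\|x_0-\bar x_0\|\,\|y-x_0\|+\tfrac13\delta^2\Gamma^2,\qquad\text{so}\qquad \frac{2\eta_0}{t_0}\le\frac{19}3\delta^2.\tag{6}$$

### 3.2 The cost of Phase I

Let $\Lambda=|\log(\varepsilon\gamma_0/D)|$. Before the first acceptance $\rho=\delta\gamma$, and by Lemma 4(b) any trial with $\delta\gamma\le r$ is accepted. By (3), $\log(D/r)\le2\sqrt N$. So there are $O(\sqrt N+\Lambda)$ initial rejections, and $\delta\Gamma_1\ge\min\{\delta\gamma_0,r/2\}$.

Say that a later trial has *level* $j\ge0$ if $2^{-j-1}D\le\delta\Gamma<2^{-j}D$. The level never increases, and $O(\sqrt N+\Lambda)$ levels occur.

Write $a=\gamma/\Gamma\le1$. Then $\delta\Gamma\sqrt a\le\rho\le2D$. Since $\omega(h)/h$ is nonincreasing, Lemma 4(b) applies whenever $3\sqrt a\,\omega(\delta\Gamma\sqrt a)\le\delta$. At level $j$ this holds for all $a\le a_j$, where
$$s_j=2^{-j/2}s,\qquad\frac1{a_j}=1+2^{-j}N+\frac{9\,\omega(s_j)^2}{\delta^2}.$$
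Indeed, $a\le a_j$ implies $\delta\Gamma\sqrt a\le s_j$ and $3\sqrt a\,\omega(s_j)\le\delta$.

The ratio $a$ starts at $1$ and changes only by being halved at a rejection. Since $a_j$ is nondecreasing in $j$, we have $a\ge a_j/2$ at level $j$. So there are at most $\log_2(2/a_0)=O(N)$ further rejections. Each acceptance multiplies $\Gamma$ by $1+a\ge2^a$, so level $j$ contains at most $3/a_j$ acceptances.

By (1), the sum of $\omega(s_j)$ over the indices with $s_{j+1}\ge r$ is at most $4I$. The sum of their squares is thus at most $16I^2\le2\delta^2N$. For all other indices, $\omega(s_j)\le\delta$. Summing $3/a_j$ over the levels that occur shows that Phase I costs $O(N+\Lambda)$ queries.

### 3.3 The potential in Phase II

During a round, $(\bar x,u)$ is always the mean of a probability distribution on the graph of $T$. Let $\eta\ge0$ be the associated quantity, and define
$$W=\|u\|^2+\frac{2\eta}t+\frac{\|y-x\|^2}{t^2},\qquad y=\bar x-tu.\tag{7}$$
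Consider an accepted trial. Mark the updated quantities by $+$, and put $\Delta=u^+-u=\alpha(g-u)$. The definitions give
$$x^+-y=e-t\Delta,\qquad x^+-\bar x=e-tu^+,\qquad y^+-x^+=-(1-\alpha)e,$$
$$\eta^+=(1-\alpha)\big(\eta+\langle\Delta,x^+-\bar x\rangle\big).$$
Since $t^+=(1-\alpha)t$, the first two terms of $W$ change by
$$\|u^+\|^2-\|u\|^2+2\langle\Delta,e/t-u^+\rangle=-\|\Delta\|^2+2\langle\Delta,e/t\rangle=\frac{\|e\|^2-\|x^+-y\|^2}{t^2}.$$
The third term becomes $\|e\|^2/t^2$. Lemma 4(a) therefore gives
$$W^+\le W-\tfrac14\alpha^2\|g-u\|^2+\tfrac13\theta^2.$$

By (5) and (6), initially $W\le(9+\frac{19}3+16)\delta^2$. The error terms in one round total at most $\frac83\delta^2$. So throughout the round,
$$W\le36\delta^2,\qquad\|u\|\le6\delta,\qquad\sum\alpha^2\|g-u\|^2\le144\delta^2,$$
where the sum is over accepted trials. As long as the algorithm has not stopped, $\|g-u\|>12\delta$, and hence
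$$\sum\alpha^2<1.\tag{8}$$

Next we check that Lemma 4(b) is available. At an acceptance,
$$\|x^+-\bar x\|\le\|e\|+t\|u^+\|\le t\sqrt{2W^+}\le9\delta t.$$
Thus $\|\bar x-x^*\|+9\delta t$ is nonincreasing, and by (5) it is at most $39D$. Consequently $x$ and $y+\gamma u=\bar x-(t-\gamma)u$ lie in $B(x^*,39D)$ at every trial. Also $\rho\le4D/\sqrt n$.

A rejection therefore implies $\gamma>\rho/(3\omega(\rho))$. The quantity $\rho/\omega(\rho)$ is nonincreasing along the round. By induction, at all times,
$$\frac\gamma t\ge\min\Big\{\frac12,\frac\theta{6\,\omega(\rho)}\Big\}.\tag{9}$$

### 3.4 The cost of Phase II

Suppose that a round with $n\ge16N$ is completed without stopping. In this round $\rho\le s$. We count its acceptances in two groups.

- An acceptance with $\rho\le r$ has $\alpha\ge1/(2\sqrt n)$ by (9). By (8), there are fewer than $4n$ of these.
- An acceptance with $\rho>r$ has $\omega(\rho)>\delta/3$, so (9) gives $\alpha\omega(\rho)\ge\theta/6$. It replaces $\rho$ by $(1-\alpha)\rho$, and by (1),
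$$\int_{(1-\alpha)\rho}^\rho\frac{\omega(h)}h\,dh\ge\frac\theta6.$$
These intervals do not overlap, and all but the last lie in $[r,s]$. So there are at most $1+6I/\theta\le1+2\sqrt{nN}<4n$ such acceptances.

The total is less than $8n$, a contradiction. Hence every round that is started has $n<32N$, and Phase II has $O(N)$ acceptances.

For the rejections, (3) gives $\omega(\rho)\le\omega(4D)\le4N\delta$. By (9), $\gamma\ge2^{-8n}t_0/(24N\sqrt n)$ throughout round $n$. Since $\gamma$ never increases within a round, the round has at most $8n+\log_2(24N\sqrt n)$ rejections. These sum to $O(N)$. This proves Theorem 2. ∎

**Proof of Theorem 1(1).** If $N\ge C_0$, apply Theorem 2 with $N/C_0$ in place of $N$, with $\varepsilon=60\,\Phi_\omega(D,N/C_0)$ and $\gamma_0=D/\varepsilon$. Then use (2).

If $N<C_0$, output $x_1=J_{\gamma A}(x_0-\gamma F(x_0))$ with $\gamma=D/\omega(D)$. Then $\|x_1-x^*\|\le2D$, so
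$$\operatorname{res}(x_1)\le3D/\gamma+\omega(3D)\le6\,\omega(D)\le6N\,\Phi_\omega(D,N).\qquad∎$$

## 4. The lower bound

We first build a bounded Lipschitz monotone operator that reveals one coordinate per query and gains a logarithmic factor in its residual. Sums of these operators then produce the Dini integral.

### 4.1 A monotone map

Put $\chi_0=X_0=1$. Let $K_n$ be the set of $q\in\mathbb R^n$ that satisfy $0\le q_k\le\chi_{k-1}$ successively for $k=1,\dots,n$, where
$$z_k=\frac{q_k}{\chi_{k-1}},\qquad\chi_k=\chi_{k-1}(1-z_k^2),\qquad X_k=X_{k-1}\Big(\frac{1-z_k}{1+z_k}\Big)^4.$$
If $\chi_{k-1}=0$, set $\chi_k=X_k=0$.

On the cone $0\le q\le\chi$, the function $\chi-q^2/\chi$ is continuous, concave, and nondecreasing in $\chi$. By induction, $K_n$ is compact and convex, and each $\chi_k$ is continuous and concave on it. Since $0\le X_k\le\chi_k^4$, the map $X=(X_1,\dots,X_n)$ is continuous on $K_n$.

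We have $q_k^2\le\chi_{k-1}-\chi_k\le q_k$ and $\chi_{k-1}^2-\chi_k^2\le2q_k^2$. Therefore
$$\|q\|\le1,\qquad q_1+\dots+q_k\ge1-\chi_k,\qquad\chi_k^2\ge1-2\|q\|^2.\tag{10}$$

**Lemma 5.** The map $-X$ is monotone on $K_n$.

*Proof.* The set $\{\chi_n>0\}$ is convex and dense in $K_n$, and $X$ is smooth there. It suffices to show that $-\langle\dot X,\dot q\rangle\ge0$ on this set, where a dot denotes the derivative in an arbitrary direction $\dot q$. Put
$$w_k=-\dot X_k/X_k,\qquad\mu_k=-\dot\chi_k/\chi_k,\qquad E_k=X_k\chi_k(w_k^2+4\mu_k^2).$$
Thus $E_0=0$. Fix $k$ and abbreviate $z=z_k$, $w=w_{k-1}$ and $\mu=\mu_{k-1}$. Define
$$p=\log\frac{X_{k-1}}{X_k}=8\operatorname{artanh}z,\qquad\lambda=\frac{8z}{1-z^2}=4\sinh\frac p4,\qquad\beta=\frac{e^p}{1-z^2}-1.$$
Then $X_{k-1}\chi_{k-1}=(1+\beta)X_k\chi_k$. Using $\dot z=(1-z^2)\dot p/8$, we get
$$w_k=w+\dot p,\qquad\mu_k=\mu+\tfrac14z\dot p,\qquad\dot q_k=\tfrac18\chi_k(\dot p-\lambda\mu).$$
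Substituting and expanding,
$$\frac{-16\dot X_k\dot q_k+E_{k-1}-E_k}{X_k\chi_k}=\Big(1-\frac{z^2}4\Big)\dot p^2+\beta w^2+4\beta\mu^2-2\lambda w\mu-2(\lambda+z)\dot p\mu.\tag{11}$$
We have $\lambda\le\sinh p\le e^p-1\le\beta$ and $\lambda^2\le4\sinh^2(p/2)\le e^p-1\le\beta$. Also $z\le\lambda/8$. Hence
$$2\lambda|w\mu|\le\beta w^2+\beta\mu^2,\qquad2(\lambda+z)|\dot p\mu|\le3\lambda|\dot p\mu|\le\tfrac34\dot p^2+3\beta\mu^2.$$
So (11) is nonnegative. Summing over $k$ gives $-16\langle\dot X,\dot q\rangle\ge E_n\ge0$. ∎

### 4.2 The basic chain

Fix $0<\tau\le s$, and let $(Pq)_k=q_1+\dots+q_k$. Note that $\langle Pq,q\rangle\ge\frac12\|q\|^2$. For $a\in\mathbb R^n$, the map
$$G(q)=a-sX(q)+\tau Pq$$
is continuous and, by Lemma 5, strongly monotone on the compact convex set $K_n$. So there is a unique $q\in K_n$ with
$$\langle G(q),q'-q\rangle\ge0\qquad\text{for all }q'\in K_n.\tag{12}$$
Call it $Q_\tau(a)$. Its entries are nonnegative.

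**Lemma 6.**

(a) The map $-Q_\tau$ is monotone, $Q_\tau(s\mathbf 1)=0$, and $\|Q_\tau(a)-Q_\tau(a')\|\le2\min\{\|a-a'\|/\tau,1\}$.

(b) If $a_j\ge\max\{a_k,-\tau\}$ for all $j>k$, then $Q_\tau(a)_j=0$ for all $j>k$.

(c) If $a_n\le0$, then $\|Q_\tau(a)\|>\frac14$ or $\|Q_\tau(a)\|_1\ge\frac1{20}\big(1+\log\frac s\tau\big)$.

*Proof.* (a) Let $q$ and $q'$ be the solutions for $a$ and $a'$. Adding the two inequalities (12) gives $\langle a-a',q'-q\rangle\ge\frac\tau2\|q-q'\|^2$. Together with (10), this gives monotonicity and the stated bound. For $a=s\mathbf 1$ we have $G(0)=0$.

(b) Solve (12) in dimension $k$ with data $a_1,\dots,a_k$, and pad the solution with zeros. For $j>k$ we then have $G_j=a_j-sX_k+\tau(Pq)_k$.

If $\chi_k>0$, then $q_k$ can be increased within $K_k$. So $G_k\ge0$, and $G_j\ge G_k\ge0$. If $\chi_k=0$, then $X_k=0$ and $(Pq)_k\ge1$ by (10), so again $G_j\ge0$.

Every $q'\in K_n$ is nonnegative and has its first $k$ coordinates in $K_k$. Hence the padded vector solves (12).

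(c) Let $q=Q_\tau(a)$ and suppose that $\|q\|\le\frac14$. By (10), $\chi_k^2\ge\frac78$ for all $k$. Thus
$$\log\frac{X_{k-1}}{X_k}=8\operatorname{artanh}z_k\le\frac{8z_k}{1-z_k^2}=\frac{8q_k}{\chi_k}\le9q_k.$$
Writing $S=\|q\|_1$, we get $X_n\ge e^{-9S}$. Since $\chi_n>0$, we have $G_n\ge0$, so $\tau S\ge se^{-9S}$. It follows that
$$e^{10S}\ge(1+S)e^{9S}\ge1+s/\tau\ge2\sqrt{s/\tau}.$$
Take logarithms. ∎

### 4.3 Fitting an arbitrary modulus

Given $n$, put $s=D/(4\sqrt n)$. By continuity, choose $r\in(0,s)$ with
$$\omega(r)=\frac1{\sqrt n}\int_r^s\frac{\omega(h)}h\,dh.$$
Then $2\omega(r)\ge\Phi_\omega(D/4,n)$.

We use a standard discretization of concave functions from interpolation theory. Set $\tau_0=r$. Given $\tau_i<s$, let $\tau_{i+1}$ be the least $h\in[\tau_i,s]$ with
$$\omega(h)\ge2\omega(\tau_i)\qquad\text{and}\qquad\frac{\omega(h)}h\le\frac{\omega(\tau_i)}{2\tau_i},$$
or $s$ if there is no such $h$. The sequence reaches $s$ after finitely many steps. Put $m_i=\omega(\tau_i)$ and $\tilde\omega(h)=\sum_im_i\min\{h/\tau_i,1\}$. We claim that
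$$\tilde\omega\le5\omega\ \text{ on }[0,\infty),\qquad\omega\le2\tilde\omega\ \text{ on }[r,s].\tag{13}$$

For the first inequality, each term of $\tilde\omega(h)$ is at most $\omega(h)$. Set the last term aside. The terms with $\tau_i\le h$ and those with $\tau_i>h$ are each dominated by a geometric series with ratio $\frac12$.

For the second, minimality and continuity give $m_{i+1}\le2m_i$ or $m_i/\tau_i\le2m_{i+1}/\tau_{i+1}$. On $[\tau_i,\tau_{i+1}]$ these imply $\omega(h)\le2m_i$ and $\omega(h)\le2m_{i+1}h/\tau_{i+1}$, respectively. This proves (13).

Define $Q=\sum_im_iQ_{\tau_i}$. By Lemma 6(a) and (13), $Q$ has modulus $10\omega$. Moreover,
$$a_n\le0\quad\Longrightarrow\quad\|Q(a)\|\ge\omega(r)/40.\tag{14}$$
To see this, recall that all summands are nonnegative vectors. If some $\|Q_{\tau_i}(a)\|>\frac14$, then $\|Q(a)\|\ge m_i/4\ge\omega(r)/4$. Otherwise, Lemma 6(c) and (13) give
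$$\sqrt n\,\|Q(a)\|\ge\|Q(a)\|_1\ge\frac1{20}\sum_im_i\Big(1+\log\frac s{\tau_i}\Big)=\frac1{20}\int_0^s\frac{\tilde\omega(h)}h\,dh\ge\frac{\sqrt n\,\omega(r)}{40}.$$

### 4.4 Hiding the coordinates

Let $\zeta=\min_i\tau_i/(2n)$ and $b_j=(2(n-j)+1)\zeta$. For $V\in\mathbb R^{n\times d}$ with rows $v_j$, define
$$F_V(x)=-\tfrac1{40}V^\top Q(Vx-b).$$
Take $x_0=0$, and let $A$ be the normal cone of $Z=B(0,2D)$. Its resolvent carries no information about $V$.

Call $V$ *good* if its $n$ singular values lie in $[\frac12,2]$. For good $V$, the operator $F_V$ is monotone and has modulus $\omega$. It vanishes at the least-norm solution $x^*$ of $Vx=s\mathbf 1+b$, and $\|x^*\|\le4s\sqrt n=D$.

On the boundary of $Z$, monotonicity gives
$$\langle F_V(x),x\rangle\ge\langle F_V(x),x^*\rangle\ge-\tfrac12\|F_V(x)\|\,\|x\|.$$
So $\|F_V(x)+\lambda x\|\ge\frac12\|F_V(x)\|$ for all $\lambda\ge0$. Consequently, for good $V$ and all $x\in Z$,
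$$\operatorname{res}(x)\ge\tfrac1{160}\|Q(Vx-b)\|.\tag{15}$$

Let $\ell(x)=1+\max\{j:|\langle v_j,x\rangle|>\zeta\}$, with $\max\emptyset=0$. Suppose that $\ell=\ell(x)\le n$. By the choice of $b$, the vector $a=Vx-b$ satisfies
$$-\min_i\tau_i\le a_\ell\le a_{\ell+1}\le\dots\le a_n\le0.$$
By Lemma 6(b), $Q(a)$ is then supported on its first $\ell$ coordinates.

To treat exact and noisy oracles together, fix $p\in(0,1]$. The *$p$-oracle* at $x$ draws a fresh $\xi\sim\operatorname{Bernoulli}(p)$. It multiplies coordinate $\ell(x)$ of $Q(Vx-b)$ by $\xi/p$, if $\ell(x)\le n$. It returns $-\frac1{40}V^\top\tilde q$, where $\tilde q$ is the resulting vector. This oracle is unbiased, and it is exact when $p=1$.

**Lemma 7.** Suppose that $N<n$ or $pN\le n/8$, and let $d$ be sufficiently large. For every randomized $N$-query algorithm using the $p$-oracle, with output $\hat x\in Z$, there is a good $V$ such that $(V\hat x-b)_n\le0$ with probability at least $3/4$.

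*Proof.* Draw the rows independently from $\mathcal N(0,I/d)$. Then $V$ is good with probability tending to $1$ as $d\to\infty$.

Consider a simulated run. At a query $x$ we disclose $Vx$ and $\xi$. If $\xi=1$, we also disclose the first undisclosed row, if there is one. The algorithm receives $-\frac1{40}\sum_j\tilde q_jv_j$, summed over the disclosed rows only. Treat the output as query $N+1$.

Each query is determined by the algorithm's random seed and the disclosed data. Given these, the component of an undisclosed row orthogonal to the earlier queries is still centered Gaussian, with covariance $I/d$ on that subspace. Its inner product with the next Gram–Schmidt vector of the queries is therefore $\mathcal N(0,1/d)$.

There are at most $n(N+1)$ such inner products. With probability tending to $1$, uniformly over algorithms, all have absolute value at most $\zeta/(2D\sqrt{N+1})$. On this event, $|\langle v_j,x\rangle|\le\zeta$ for every query $x$ and every row $v_j$ undisclosed when $x$ is made.

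Hence, if $k$ rows have been disclosed before the query $x$, then $\ell(x)\le k+1$. The true reply involves only $v_1,\dots,v_k$, together with $v_{k+1}$ when $\xi=1$. So the simulated and true runs coincide on this event.

Finally, row $n$ is disclosed with probability $0$ if $N<n$. It is disclosed with probability at most $1/8$ if $pN\le n/8$, by Markov's inequality. Thus, with probability at least $3/4$, $V$ is good and $\ell(\hat x)\le n$. Averaging over $V$ proves the lemma. ∎

**Proof of Theorem 1(2).** Outputs outside $Z$ have infinite residual, so we may assume that $\hat x\in Z$. Take $p=1$ and $n=N+1$. Lemma 7, (14), (15) and (2) give, with probability at least $3/4$,
$$\operatorname{res}(\hat x)\ge\frac{\omega(r)}{6400}\ge\frac{\Phi_\omega(D/4,N+1)}{12800}\ge c\,\Phi_\omega(D,N).$$

For a deterministic algorithm and $A=0$, let $d\ge2n$ and again count the output as the last query. After the $k$-th query, choose $v_k$ to be a unit vector orthogonal to all queries so far and to $v_1,\dots,v_{k-1}$. The $k$-th reply then involves only $v_1,\dots,v_k$, so this construction is consistent. We have $\langle v_n,\hat x\rangle=0$, and (14) applies. ∎

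**Remark (mirror-prox is optimal for every $\nu$).** Use the single block $Q=\omega(s)Q_s$ with $n=N+1$. Choose $z\in Z$ with $Vz-b=(s,\dots,s,s/2)$. Then $Q_s(Vz-b)=(0,\dots,0,q)$, where $q$ solves
$$\tfrac12+q=\Big(\frac{1-q}{1+q}\Big)^4.$$
The right side is at least $1-8q$, so $q\ge1/18$. Whenever $(V\hat x-b)_n\le0$, it follows that $\langle F_V(z),\hat x-z\rangle\ge s\,\omega(s)/1440$. By Lemma 7, the gap rate $HD^{1+\nu}N^{-(1+\nu)/2}$ of [6] cannot be improved for any $\nu\in(0,1]$.

## 5. Stochastic oracles: proof of Theorem 3

### Lower bound

Let $\kappa=LD/\varepsilon$. Theorem 1 gives the term $\Omega(\kappa)$. For the variance term, use Section 4.4 with the single block $Q=mQ_\tau$, where
$$n=\lfloor\log^2\kappa\rfloor,\qquad m=12800\,\varepsilon,\qquad\tau=\frac mL,\qquad s=\frac D{4\sqrt n},\qquad p=\frac{m^2}{m^2+\sigma^2}.$$
For good $V$, the operator $F_V$ is $L$-Lipschitz, and the $p$-oracle has variance at most $m^2(1-p)/p=\sigma^2$.

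For $\kappa$ above an absolute constant, $s/\tau\ge\sqrt\kappa$, so $\log(s/\tau)\ge\sqrt n/2$. By Lemma 6(c), $a_n\le0$ then implies $\|Q(a)\|\ge m/40$. If $N\le n/(8p)$, Lemma 7 and (15) give $\operatorname{res}(\hat x)\ge2\varepsilon$ with probability at least $3/4$. So $\mathbb E\operatorname{res}\le\varepsilon$ requires
$$N>\frac n{8p}\ge c\,\frac{\sigma^2}{\varepsilon^2}\log^2\kappa.$$

### Upper bound

The operator $T$ is maximally monotone by Minty's theorem, because $x\mapsto J_{\gamma A}(w-\gamma F(x))$ is a contraction of $Z$ for every $w$ and every $\gamma<1/L$. Let $\delta$ be a small absolute multiple of $\varepsilon$.

*Approximating one resolvent.* Let $Lt$ be a positive integer, let $a\in Z$, and put $z=J_{tT}(a)$. An *epoch* starts from $x=y=x_{\rm in}\in Z$ and makes $S=10Lt$ Phase I updates with the fixed step $\gamma=1/(5L)$ and no tests. It uses $A+(\cdot-a)/t$ in place of $A$; each resolvent of this operator is one resolvent of $A$. Each value $F(x_i)$ is replaced by a stored average $F(x_i)+\xi_i$ of $B$ samples. The epoch returns the mean $x_{\rm out}$ of $x_1,\dots,x_S$.

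The hypothesis of Lemma 4(a) holds with $\rho_i^2=18\gamma^2\|\xi_i-\xi_{i-1}\|^2$, so (4) holds. Moreover,
$$\mathbb E\rho_i^2\le\frac{36\gamma^2\sigma^2}B,\qquad\mathbb E\langle g_i,x_i-z\rangle\ge\frac1t\,\mathbb E\|x_i-z\|^2.$$
The second inequality uses strong monotonicity and the fact that $\xi_i$ is drawn after $x_i$ is fixed. Since $S\gamma=2t$, (4) and convexity give
$$\mathbb E\|x_{\rm out}-z\|^2\le\frac14\,\mathbb E\|x_{\rm in}-z\|^2+\frac{12t^2\sigma^2}{SB}.$$

Suppose that $\mathbb E\|a-z\|^2\le t^2\delta^2$. Run $M$ consecutive epochs from $a$, with $B=1+\lfloor24\cdot2^l\sigma^2/(S\delta^2)\rfloor$ in epoch $l$. By induction, the final mean squared error is at most $2^{-M}t^2\delta^2$. The cost is $O(LtM+2^M\sigma^2/\delta^2)$.

*The outer iteration.* Put $J=\lceil\log_2(2LD/\delta)\rceil$, $t_j=2^{J-j}/L$ and $a_0=x_0$. For $j=0,\dots,J$, define
$$z_j=J_{t_jT}(a_j),\qquad u_j=(a_j-z_j)/t_j\in T(z_j).$$
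Compute $a_{j+1}\approx z_j$ with $M_j$ epochs, where $M_j$ is the least integer with
$$2^{-M_j}\le\frac1{24}\Big(2^{-j}+\frac1{J+1}\Big).$$

For $j<J$, let $h_j=(a_{j+1}-z_j)/t_{j+1}$. Then $z_{j+1}-z_j=t_{j+1}(h_j-u_{j+1})$, so monotonicity gives $\langle u_{j+1}-u_j,h_j-u_{j+1}\rangle\ge0$. Therefore
$$\|u_{j+1}\|^2-\|u_j\|^2\le2\langle u_{j+1}-u_j,h_j\rangle-\|u_{j+1}-u_j\|^2\le\|h_j\|^2.$$
As in Phase II, the errors add in squares.

We have $\|u_0\|\le D/t_0\le\delta/2$. Whenever $\mathbb E\|u_j\|^2\le\delta^2$, the epoch bound gives $\mathbb E\|h_j\|^2\le4\cdot2^{-M_j}\delta^2$. Since $\sum_j4\cdot2^{-M_j}\le\frac12$, induction shows that $\mathbb E\|u_j\|^2\le\delta^2$ for all $j\le J$. As $M_j\le j+5$ and $2^{M_j}\le48(J+1)$, the total cost is
$$O\Big(\sum_{j=0}^J2^{J-j}(j+5)+\frac{(J+1)^2\sigma^2}{\delta^2}\Big)=O\Big(\kappa+\frac{\sigma^2}{\varepsilon^2}\log^2\kappa\Big).$$

*The output.* Let $a=a_{J+1}$, so that $L^2\,\mathbb E\|a-z_J\|^2\le\delta^2$. Average $O(1+\sigma^2/\delta^2)$ samples to get $F(a)+\xi$ with $\mathbb E\|\xi\|^2\le\delta^2$. Return
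$$\hat x=J_{A/L}\big(a-(F(a)+\xi)/L\big).$$
Since $z_J=J_{A/L}\big(z_J+(u_J-F(z_J))/L\big)$, nonexpansiveness gives
$$L\|\hat x-z_J\|\le2L\|a-z_J\|+\|u_J\|+\|\xi\|.$$
The vector $L(a-\hat x)+F(\hat x)-F(a)-\xi$ belongs to $T(\hat x)$. Hence
$$\operatorname{res}(\hat x)\le2L\|a-\hat x\|+\|\xi\|\le6L\|a-z_J\|+2\|u_J\|+3\|\xi\|.$$
So $\mathbb E\operatorname{res}(\hat x)\le11\delta$, and we take $\delta=\varepsilon/11$. ∎

The lower bounds in this paper concern general monotone operators. We make no claim that they hold for gradients of convex functions.
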